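\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{problem}[proposition]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\net}{\operatorname{net}}

\begin{document}
\title[The largest homotopy trivializing number]{How large can the homotopy trivializing number be?}
\author{Claude}
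\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10}

\begin{abstract}
The homotopy trivializing number $n_h(L)$ is the least number of crossing changes which make a link $L$ homotopy trivial. Let $C_n$ be the largest amount by which it can exceed the sum of the absolute values of the linking numbers of an $n$-component link. Bosman, Davis, Martin, Otto, and Vance showed that $2\lceil n(n-2)/3\rceil\le C_n\le (n-1)(n-2)$. We prove that $C_n=n^2-\beta n+o(n)$ for a finite constant $\beta\ge 4$. We lower the upper bound to $2\lfloor (n-2)^2/2\rfloor+2$, and show that this is the exact value of $C_n$ for $3\le n\le 9$. The lower bounds come from a system of equations in matrices of bounded rank, indexed by the induced cycles of a graph associated with the crossing changes.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Two links in $S^3$ are \emph{link homotopic} if they are related by isotopies and by crossing changes in which both strands belong to the same component. A link which is link homotopic to the unlink is \emph{homotopy trivial}. This relation was introduced by Milnor \cite{M}, and its equivalence classes were determined by Habegger-Lin \cite{HL}.

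Davis, Orson, and Park \cite{DOP} define the \emph{homotopy trivializing number} $n_h(L)$ to be the least number of crossing changes which make $L$ homotopy trivial. It is at least $\Lambda(L)=\sum_{i<j}|\lk(L_i,L_j)|$, and they prove that
$$C_n=\max\{n_h(L)-\Lambda(L)\mid L\text{ has $n$ components}\}$$
is finite. Bosman, Davis, Martin, Otto, and Vance ask for the value of $C_n$ in \cite[Problem 1.1]{BDMOV}, and they obtain the following estimates.

\begin{theorem*}[\cite{BDMOV}, Theorem 1.2]
If $n\ge3$, then $2\left\lceil\frac13n(n-2)\right\rceil\le C_n\le(n-1)(n-2)$.
\end{theorem*}

These bounds agree for $n=3,4$, but their ratio tends to $3/2$. We know of no later improvement. Our main result determines the leading term of $C_n$ and shows that the next term is linear.

\begin{theorem}\label{thm: main}
There is a real constant $\beta\ge4$ so that for all $n\ge3$,
$$n^2-\beta n\le C_n\le 2\left\lfloor\frac{(n-2)^2}{2}\right\rfloor+2,$$
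and so that $C_n=n^2-\beta n+o(n)$ as $n\to\infty$.
\end{theorem}

Thus $(n-1)(n-2)$ is asymptotically correct, yet it is not attained for any $n\ge5$. This answers the question raised at the start of \cite[Section 7]{BDMOV}. For links with few components the new upper bound is exact.

\begin{theorem}\label{thm: small}
If $3\le n\le 9$, then $C_n=2\lfloor(n-2)^2/2\rfloor+2$. In particular,
$$C_5=10,\qquad C_6=18,\qquad C_7=26,\qquad C_8=38,\qquad C_9=50.$$
For every $n\ge9$ we have $C_n\ge\frac{25}{36}n(n-1)$.
\end{theorem}

Together these theorems strictly improve both bounds of \cite{BDMOV} for every $n\ge6$.

Bosman, Davis, Martin, and Vance \cite{BDMV} study the largest number $C(n,k)$ of crossing changes needed to make an $n$-component link with vanishing linking numbers $C_k$-trivial in the sense of Habiro \cite{Hab}. For $n\ge 3$ and $k\ge4$ they prove that $2\lceil n(n-2)/3\rceil+n\le C(n,k)\le n^2$. When $k\ge n$, a $C_k$-trivial link has vanishing Milnor invariants of length at most $n$ \cite[Theorem 7.2]{Hab}, and so is homotopy trivial \cite{M}. Since $C_n$ is attained by a link with vanishing linking numbers (see Section~\ref{sect: string}), we get the following.

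\begin{corollary}
If $k\ge n\ge4$, then $n^2-\beta n\le C(n,k)\le n^2$.
\end{corollary}

For the upper bound we make two crossing changes between each pair of the first $n-2$ components, and make all the others between the last two. The latter suffice to remove the remaining invariants of length three and four. The main point is that the former, when suitably placed, can remove all invariants of greater length.

For the lower bound we follow \cite{BDMOV} in recording crossing changes by a weighted graph, where the weight of $ij$ is half the number of crossing changes between $L_i$ and $L_j$. The argument there bounds the total weight on each set of four vertices. We instead extract an equation from each induced cycle, of any length, in the graph of edges of weight zero. A pair of weight $w\ge1$ enters these equations through a matrix of rank at most $2w-2$, so pairs of weight one contribute nothing. Extremal graph theory then shows that the total weight is at least $\binom n2-O(n)$.

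We do not determine $C_n$ for $n\ge10$, and the upper bound on $\beta$ which our proof gives is very large. The following remains open.

\begin{problem}
Is $C_n=2\lfloor(n-2)^2/2\rfloor+2$ for all $n\ge3$? In particular, is $\beta=4$?
\end{problem}

\subsection{Outline of the paper}
Section~\ref{sect: string} collects the facts we need about string links. In Section~\ref{sect: upper} we prove the upper bound, along with a gluing inequality which will give the existence of $\beta$. In Section~\ref{sect: cycles} we derive the cycle equations. The rest of the paper is graph theory. Section~\ref{sect: large} completes the proof of Theorem~\ref{thm: main}, and Section~\ref{sect: small} proves Theorem~\ref{thm: small}.

\section{String links and their lower central series}\label{sect: string}

Let $\HH(n)$ be the group of $n$-component string links up to link homotopy, and let $\HH(n)=\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ be its lower central series. We write $[n]=\{1,\dots,n\}$, $g^u=u^{-1}gu$, and $[g,u]=g^{-1}g^u$. Iterated commutators and Lie brackets are left-normed, so $[f,g,u]=[[f,g],u]$.

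Place the endpoints of the strands at the vertices of a regular polygon. Let $x_{ij}=x_{ji}$ be the full twist of strands $i$ and $j$ along the segment joining them. We use the following standard facts; see \cite[Section 1]{HL} and \cite[Section 3.4]{D}.
\begin{enumerate}
\item[(H1)] $\HH(n)$ is torsion free, nilpotent of class $n-1$, and generated by the $x_{ij}$. The subgroup $\Gamma_2$ consists of the string links with vanishing linking numbers.
\item[(H2)] For $S\subseteq[n]$, the $x_{ij}$ with $i,j\in S$ generate a copy of $\HH(|S|)$. Deleting the other strands gives a retraction $\pi_S$ onto this copy, which kills the other generators.
\item[(H3)] The kernel $K_v$ of $\pi_{[n]\setminus\{v\}}$ is the reduced free group on the $x_{sv}$ with $s\ne v$. That is, its defining relations say that each generator commutes with its conjugates. Every conjugate of $x_{sv}$ in $\HH(n)$ is a conjugate by an element of $K_v$.
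\end{enumerate}
The last fact is usually stated for $v=n$, and rotating the polygon gives the other cases. It implies that the normal closure of each $x_{ij}$ is Abelian.

\begin{proposition}[\cite{BDMOV}, Propositions 3.2 and 6.4]\label{prop: word}
If $L$ is the closure of $T\in\HH(n)$, then $n_h(L)$ is the least $r$ for which $T$ is a product of $r$ conjugates of elements $x_{ij}^{\pm1}$.
\end{proposition}

We denote this number by $n_h(T)$ as well. Every link $L$ is a closure, and $\Lambda(L)$ crossing changes make its linking numbers vanish. Therefore
\begin{equation}\label{eq: Cn}
C_n=\max\{n_h(T)\mid T\in\Gamma_2\}.
\end{equation}

Let $\fh=\bigoplus_k\fh_k$, where $\fh_k=\Gamma_k/\Gamma_{k+1}$, be the graded Lie ring of $\HH(n)$. It is generated by the classes $t_{ij}$ of the $x_{ij}$. For distinct indices these satisfy the infinitesimal braid relations \cite[Corollary 3.12]{D},
$$[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0.$$
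In particular,
\begin{equation}\label{eq: derivation}
[t_{ij},t_{iv}]=[t_{iv},t_{jv}],\qquad [t_{ij},t_{sv}]=0\quad\text{for distinct }i,j,s,v.
\end{equation}
For distinct indices set $\langle i_0\,i_1\cdots i_k\rangle=[t_{i_0i_1},t_{i_1i_2},\dots,t_{i_{k-1}i_k}]$. Nonconsecutive entries commute, so the placement of the brackets does not matter. Hence
\begin{equation}\label{eq: concat}
[\langle i_0\cdots i_j\rangle,\langle i_j\cdots i_k\rangle]=\langle i_0\cdots i_k\rangle=(-1)^{k-1}\langle i_k\cdots i_0\rangle.
\end{equation}
Induction using \eqref{eq: derivation} also gives
\begin{equation}\label{eq: star}
\langle s_1\cdots s_k\,v\rangle=(-1)^{k-1}[t_{s_1v},\dots,t_{s_kv}].
\end{equation}
Let $\fh_S$ be the span of those brackets of generators in which the set of indices appearing is exactly $S$.

\begin{lemma}\label{lem: span}
Let $u,v\in S$ be distinct.
\begin{enumerate}
\item $\fh_S$ is spanned by the brackets $[t_{uv},t_{s_1v},\dots,t_{s_kv}]$, where $s_1,\dots,s_k$ is an ordering of $S\setminus\{u,v\}$. In particular $\fh_S\subseteq\fh_{|S|-1}$, and $[\fh_S,\fh_{S'}]=0$ if $|S\cap S'|\ge2$.
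\item A bracket of distinct generators $t_{sv}$ which contains $[t_{iv},t_{jv}]$ as a sub-bracket lies in $[t_{ij},\fh]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Jacobi identity, a bracket is a combination of left-normed brackets in the same entries, all beginning with any one chosen entry. Choose an entry of the form $t_{sv}$ and apply \eqref{eq: derivation} repeatedly. This shows that $\fh_S$ is spanned by brackets in the $t_{sv}$, $s\in S\setminus\{v\}$, in which each of these appears. Those with a repeated entry vanish by (H3). The others may be rewritten to begin with $t_{uv}$. The remaining claims of (1) follow by comparing degrees.

For (2), replace the sub-bracket by $t_{iv}$. By \eqref{eq: derivation}, applying $[t_{ij},-]$ to the result recovers the original bracket.
\end{proof}

Commutators can be absorbed into a product of conjugates without making it longer. This familiar idea underlies the upper bounds of both \cite{BDMOV} and \cite{BDMV}. We need a version in which $g$ below may be any word in the factors.

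\begin{lemma}\label{lem: absorb}
Let $y_1,\dots,y_r\in\HH(n)$, and let $g$ lie in the subgroup they generate. Let $u$ be a generator $x_{ij}$ or an iterated commutator of generators, and let $N$ be its normal closure. For every $\ell\in\Z$ there are $u_1,\dots,u_r\in N$ with
$$y_1^{u_1}\cdots y_r^{u_r}=y_1\cdots y_r\,[u,g]^\ell.$$
\end{lemma}
\begin{proof}
The group $N$ lies in the normal closure of a generator, so it is Abelian. Write it additively, as a right $\HH(n)$-module under conjugation. If $s_k=y_{k+1}\cdots y_r$, then
$$(y_1\cdots y_r)^{-1}\,y_1^{u_1}\cdots y_r^{u_r}=\sum_k u_k(1-y_k)s_k=\sum_k u_ks_k(1-y_k^{s_k}).$$
Thus we can realize any element of $\sum_kN(1-y_k^{s_k})$. The $y_k^{s_k}$ generate the same subgroup as the $y_k$. Since $1-ff'=(1-f)+f(1-f')$ and $1-f^{-1}=-f^{-1}(1-f)$, this sum contains $N(1-g)$. In particular it contains $[u,g]^\ell=\ell u(g-1)$.
\end{proof}

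\section{An upper bound on the homotopy trivializing number}\label{sect: upper}

In this section we prove two inequalities. The first is the upper bound in Theorem~\ref{thm: main}.

\begin{theorem}\label{thm: upper}
If $n=m+2\ge3$, then $C_n\le 2\binom m2+2\lfloor m/2\rfloor+2=2\lfloor m^2/2\rfloor+2$.
\end{theorem}

\begin{proposition}\label{prop: glue}
For all $k,l\ge1$, $C_{k+l+1}\le C_{k+1}+C_{l+1}+2kl$.
\end{proposition}

We begin with the proposition, whose proof is a simpler instance of the same method.

\begin{proof}[Proof of Proposition~\ref{prop: glue}]
Let $n=k+l+1$, $V_1=\{1,\dots,k+1\}$, and $V_2=\{k+1,\dots,n\}$. Call $ij$ a \emph{cross pair} if $i<k+1<j$. For $T\in\Gamma_2$, the element $T'=(\pi_{V_1}(T)\pi_{V_2}(T))^{-1}T\in\Gamma_2$ is killed by both retractions. By \eqref{eq: Cn}, it suffices to write $T'$ as a product of one conjugate of $x_{ij}$ and one of $x_{ij}^{-1}$ for each of the $kl$ cross pairs.

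Suppose that $P$ is such a product and $P^{-1}T'\in\Gamma_q$. For $q=2$ we may take $P=1$. Both retractions kill $P^{-1}T'$, so its class in $\fh_q$ is a sum of elements of groups $\fh_S$ with $|S|=q+1$ and with $S$ contained in neither $V_1$ nor $V_2$.

For such an $S$, choose $v\in S$ so that $S\setminus\{v\}$ omits $k+1$ and has elements on both sides of $k+1$. In a spanning bracket $[t_{s_1v},\dots,t_{s_qv}]$, let $s_d$ be the first index on the side opposite to $s_1$. The Jacobi identity expands this bracket as a sum of terms, each having a sub-bracket $[t_{s_cv},t_{s_dv}]$ with $c<d$. By Lemma~\ref{lem: span}, $\fh_S$ lies in the sum of the $[\fh_{q-1},t_{ij}]$ over cross pairs. Repeated use of Lemma~\ref{lem: absorb}, with $g$ one of the factors of $P$, now changes the conjugating elements so that $P^{-1}T'\in\Gamma_{q+1}$. Since $\Gamma_n=1$, induction completes the proof.
\end{proof}

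\subsection{Quadratic forms modulo squares}
The number of crossing changes between the last two components is governed by a computation in $\Z[e_1,\dots,e_m]/(e_1^2,\dots,e_m^2)$. For a linear form $u=\sum u_ie_i$ in this ring, set $u^{(2)}=\sum_{i<j}u_iu_je_ie_j$. Then $(u+v)^{(2)}=u^{(2)}+uv+v^{(2)}$.

\begin{lemma}\label{lem: quadratic}
Let $r=\lfloor m/2\rfloor$. For any linear form $\mu$ and quadratic form $\nu$ in this ring, there are linear forms $U_0,V_0,\dots,U_r,V_r$ with
$$\sum_{k=0}^r(U_k-V_k)=\mu,\qquad \sum_{k=0}^r\left(U_k^{(2)}-V_k^{(2)}\right)=\nu.$$
\end{lemma}
\begin{proof}
We first show by induction on $m$ that every quadratic form $q$ is a sum of $r$ products of two linear forms. This is clear if $q=0$, and so if $m\le1$. Otherwise, after dividing by the greatest common divisor of the coefficients and renumbering, we may write
$$q=(2c+1)e_1e_2+e_1A+e_2B+q',$$
where $A$, $B$, and $q'$ involve only $e_3,\dots,e_m$. Subtracting
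$$\bigl(e_1+e_2+B-A\bigr)\bigl(ce_1+(c+1)e_2+A-c(B-A)\bigr)$$
leaves a form in $e_3,\dots,e_m$. This completes the induction.

Now write $\nu-\mu^{(2)}=\sum_{k=1}^rd_kf_k$ and set $s_k=\mu-d_1-\dots-d_k$. Take $U_0=s_r$ and $V_0=0$, and take $U_k=s_{k-1}+f_k$ and $V_k=s_k+f_k$ for $k\ge1$. For $k\ge 1$ we have $U_k-V_k=s_{k-1}-s_k$ and $U_k^{(2)}-V_k^{(2)}=s_{k-1}^{(2)}-s_k^{(2)}+d_kf_k$. Both sums telescope to the required values.
\end{proof}

\subsection{The proof of Theorem~\ref{thm: upper}}
Write $a=n-1$ and $b=n$, and let
$$J=\sum_{i<j\le m}[t_{ij},\fh].$$

\begin{lemma}\label{lem: mod J}
Let $|S|\ge3$. If $\{a,b\}\not\subseteq S$, then $\fh_S\subseteq J$. Otherwise $\fh_S$ is generated modulo $J$ by $\langle a\,s_1\cdots s_k\,b\rangle$, for any one ordering $s_1,\dots,s_k$ of $S\setminus\{a,b\}$.
\end{lemma}
\begin{proof}
In the first case apply both parts of Lemma~\ref{lem: span}, choosing $v$ so that $S\setminus\{v\}\subseteq[m]$. In the second take $u=a$ and $v=b$. By the Jacobi identity, exchanging consecutive entries $t_{ib},t_{jb}$ with $i,j\le m$ changes a spanning bracket by one having $[t_{ib},t_{jb}]$ as a sub-bracket. So all spanning brackets agree modulo $J$, and \eqref{eq: star} gives the claim.
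\end{proof}

Call a list of elements of $\HH(n)$ \emph{twisted} if for all $i<j\le m$ it has an entry $y_{ij}=x_{ij}c_{ij}$, where $c_{ij}\in\Gamma_2$ has class
$$\overline c_{ij}\in\langle i\,j\,a\rangle+\fh_{\{i,j,b\}}.$$
This property is preserved when the entries are conjugated by elements of $\Gamma_2$ or of $K_b$.

\begin{lemma}\label{lem: twist}
For a twisted list and $i<j<l\le m$, the element $[y_{ij},y_{il}y_{jl}]$ lies in $\Gamma_3$, and its class lies in $\langle i\,j\,l\,a\rangle+\fh_{\{i,j,l,b\}}$.
\end{lemma}
\begin{proof}
Since $[t_{ij},t_{il}+t_{jl}]=0$ and $\HH(3)$ has class two, $[x_{ij},x_{il}x_{jl}]=1$. Hence the given element lies in $\Gamma_3$ and has class
$$[\overline c_{ij},t_{il}+t_{jl}]+[t_{ij},\overline c_{il}+\overline c_{jl}].$$
Modulo $\fh_{\{i,j,l,b\}}$ this is $[\langle i\,j\,a\rangle,t_{il}+t_{jl}]+[t_{ij},[t_{il}+t_{jl},t_{la}]]$. The second term is zero. Both $t_{ij}$ and $t_{ja}$ commute with $t_{il}+t_{jl}+t_{al}$, so the first term equals $-\langle i\,j\,a\,l\rangle$. This is $\langle i\,j\,l\,a\rangle$, because $[t_{ja}+t_{jl},t_{al}]=0$.
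\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: upper}]
Let $T\in\Gamma_2$. We build a twisted list of conjugates of the $x_{ij}^{\pm1}$, and adjust it until its product $P$ equals $T$. Throughout, $R=P^{-1}T$ denotes the current error.

\emph{Degree two.} For $i<j\le m$, put $(y_{ij}^{-1})^{u_{ij}}$ and $y_{ij}=x_{ij}^{x_{ja}}$ in the list, with $u_{ij}$ to be chosen. The list is twisted and has $2\binom m2$ entries. Its product is $\prod[u_{ij},y_{ij}]$, whose class can be any element of $J\cap\fh_2$. By Lemma~\ref{lem: mod J} we may choose the $u_{ij}$ so that the class of $R$ is a combination of the $[t_{ab},t_{ib}]$. Applying that lemma in degree three as well, we get
\begin{equation}\label{eq: error}
R=\prod_{i\le m}[x_{ab},x_{ib}]^{\mu_i}\prod_{i<j\le m}[x_{ab},x_{ib},x_{jb}]^{\nu_{ij}}\cdot R',
\end{equation}
where $R'\in\Gamma_3$ has class in $J$.

\emph{Degree three.} On the Abelian normal closure of $x_{ab}$, conjugation by $x_{ib}$ acts as $1+\delta_i$, where $\delta_i$ sends $y$ to $[y,x_{ib}]$. By (H3), $\delta_i^2=0$. So for a linear form $u=\sum u_ie_i$, the conjugate $x(u)$ of $x_{ab}$ by $x_{1b}^{u_1}\cdots x_{mb}^{u_m}$ satisfies
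$$x(u)\equiv x_{ab}\prod_i[x_{ab},x_{ib}]^{u_i}\prod_{i<j}[x_{ab},x_{ib},x_{jb}]^{u_iu_j}\mod\Gamma_4.$$
Apply Lemma~\ref{lem: quadratic} to $\mu=\sum\mu_ie_i$ and $\nu=\sum\nu_{ij}e_ie_j$. Append the $2\lfloor m/2\rfloor+2$ elements $x(U_k)$ and $x(V_k)^{-1}$ to the list. Modulo $\Gamma_4$, this removes the two products in \eqref{eq: error}. Now $R\in\Gamma_3$, and its class lies in $J$. No more entries will be added.

\emph{The induction.} Suppose that the list is twisted and $R\in\Gamma_k$ with $k\ge3$. We describe two ways to change the class of $R$ in $\fh_k$.

First, apply Lemma~\ref{lem: absorb} with $g=y_{ij}$ and with $u$ a commutator of weight $k-1$. The list stays twisted, since $N\subseteq\Gamma_2$. By such moves we can change the class of $R$ by any element of $J\cap\fh_k$. When $k=3$ this makes the class zero.

Second, let $k\ge4$, and let $S$ be a set of $k+1$ indices containing $a$ and $b$. Choose $i<j<l$ in $S\cap[m]$, and let $g=[y_{ij},y_{il}y_{jl}]$. Let $u$ be the commutator of generators corresponding to a bracket $\langle b\cdots i\rangle$ whose indices are $S\setminus\{j,l,a\}$. (When $k=4$ this means $u=x_{bi}$.) By Lemma~\ref{lem: span}(1), this bracket commutes with $\fh_{\{i,j,l,b\}}$. So by Lemma~\ref{lem: twist} and \eqref{eq: concat}, $[u,g]\in\Gamma_k$ has class $\langle b\cdots i\,j\,l\,a\rangle$. Lemma~\ref{lem: absorb} lets us change the class of $R$ by any multiple of this element. The list stays twisted, since $N\subseteq K_b$.

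By Lemma~\ref{lem: mod J} and \eqref{eq: concat}, these changes generate $\fh_k$ when $k\ge4$. So in every case we can arrange that $R\in\Gamma_{k+1}$. Eventually $R=1$, and \eqref{eq: Cn} completes the proof.
\end{proof}

\section{Crossing changes and the cycle equations}\label{sect: cycles}

A \emph{weighting} $w$ on a finite set $V$ assigns a non-negative integer $w(ij)$ to each unordered pair of distinct elements. Its total weight is denoted by $\wt(w)$. The \emph{zero graph} $Z$ has vertex set $V$, and its edges are the pairs of weight zero. The \emph{excess} of a pair is $h(ij)=\max(w(ij)-1,0)$, and the pair is \emph{heavy} if $h(ij)>0$.

Paths and cycles do not repeat vertices. For an oriented cycle $\gamma$, we write $|\gamma|$ for its length, $\overline\gamma$ for its reverse, and $\gamma_{ij}$ for its arc from $i$ to $j$.

\begin{definition}
Let $p$ be a prime. A \emph{target} for $w$ is a function $c$ from the oriented induced cycles of $Z$ to $\F_p$ with $c(\overline\gamma)=(-1)^{|\gamma|}c(\gamma)$.

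A \emph{solution} consists of a matrix $M_{ij}$ over $\F_p$ for each ordered pair of distinct nonadjacent vertices. Its rows are indexed by the paths in $Z$ from $i$ to $j$, and its columns by the paths from $j$ to $i$. We require that $M_{ji}$ be the transpose of $M_{ij}$, that $\operatorname{rank}M_{ij}\le2h(ij)$, and that every oriented induced cycle satisfy
\begin{equation}\label{eq: cycle}
c(\gamma)=\sum_{\{i,j\}}M_{ij}(\gamma_{ij},\gamma_{ji}).
\end{equation}
The sum is over the unordered pairs of nonadjacent vertices of $\gamma$.

We call $w$ \emph{solvable} if, for all but finitely many $p$, every target has a solution. Let $\omega_n$ be the least total weight of a solvable weighting on $n$ vertices.
\end{definition}

The constant weighting $1$ is solvable, so $\omega_n$ exists. The goal of this section is the following.

\begin{theorem}\label{thm: obstruction}
For all $n\ge3$, $C_n\ge2\omega_n$.
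\end{theorem}

\subsection{Expanding a string link in cycles}
We use the Malcev and Lazard correspondences, for which see \cite[Chapters 9 and 10]{Kh}. Let $\fm$ be the rational Malcev Lie algebra of $\HH(n)$, and let $\xi_{ij}=\log x_{ij}$. The retractions $\pi_{[n]\setminus\{v\}}$ induce commuting projections of $\fm$. Hence $\fm=\bigoplus_S\fm_S$, where on $\fm_S$ the projection associated with $v$ is zero if $v\in S$ and the identity otherwise. The retraction $\pi_S$ induces the projection onto $\bigoplus_{S'\subseteq S}\fm_{S'}$. In particular $\fm_S=0$ when $|S|\le 1$.

Let $\OO$ be the commutative ring with a generator $a_{ij}$ for each ordered pair of distinct indices, subject to $a_{ij}a_{ik}=a_{ji}a_{ki}=0$. The case $j=k$ is included. Regard $a_{ij}$ as an arrow from $i$ to $j$, and identify a directed walk with the product of its arrows. The nonzero monomials form a basis of $\OO$. A walk with distinct ends is zero unless it is a path. A closed walk is zero unless it is a cycle, where length two is allowed.

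For an oriented cycle $\gamma=(v_1\cdots v_\ell)$ with $\ell\ge3$, let $V(\gamma)$ be its vertex set and set
$$T_\gamma=[x_{v_1v_\ell},\dots,x_{v_{\ell-1}v_\ell}]\in\Gamma_2.$$

\begin{lemma}\label{lem: kappa}
There is a linear map $\kappa\colon\fm\to\OO\otimes\Q$ with the following properties.
\begin{enumerate}
\item Each element of $\kappa(\fm_S)$ is a combination of oriented cycles with vertex set $S$.
\item We have $\log T_\gamma\in\fm_{V(\gamma)}$. The coefficients of $\gamma$ and $\overline\gamma$ in $\kappa(\log T_\gamma)$ are $1$ and $(-1)^{|\gamma|}$.
\item If $y$ is a conjugate of $x_{ij}^{\pm1}$, then $\kappa(\log y)=\pm A_{ij}A_{ji}$. Here $A_{ij}$ is $a_{ij}$ plus an integer combination of longer paths from $i$ to $j$, and likewise for $A_{ji}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $v$. The Malcev algebra of $K_v$ is $\bigoplus_{S\ni v}\fm_S$. It is generated by the $\xi_{sv}$, and brackets with a repeated entry vanish. So for any $u\in S\setminus\{v\}$, the space $\fm_S$ is spanned by the brackets $[\xi_{uv},\xi_{s_1v},\dots,\xi_{s_kv}]$, where $s_1,\dots,s_k$ is an ordering of $S\setminus\{u,v\}$.

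The Magnus expansion $x_{sv}\mapsto1+X_s$ maps $K_v$ to the ring of noncommutative polynomials modulo words with a repeated letter \cite{M}. It induces a map of Lie algebras with $\xi_{sv}\mapsto X_s$. Let $\kappa_v$ be this map followed by
$$X_{s_1}\cdots X_{s_k}\longmapsto a_{vs_1}a_{s_1s_2}\cdots a_{s_kv}.$$

We claim that $\kappa_u=\kappa_v$ on $\fm_S$ when $u,v\in S$. This is a form of the cyclic symmetry of Milnor's invariants. By \eqref{eq: concat} and \eqref{eq: star},
$$[\xi_{uv},\xi_{s_1v},\dots,\xi_{s_kv}]=(-1)^k[\xi_{vu},\xi_{s_ku},\dots,\xi_{s_1u}].$$
There are no higher order terms, because $\HH(|S|)$ has class $k+1$. Identify oriented cycles with cyclic words. Then $\kappa_v$ sends the left side to $X_v[X_u,X_{s_1},\dots,X_{s_k}]$, and $\kappa_u$ sends the right side to $(-1)^kX_u[X_v,X_{s_k},\dots,X_{s_1}]$. These agree, since $U[W,X]=-[U,X]W$ modulo cyclic permutation. Thus the $\kappa_v$ define a single map $\kappa$, and it satisfies (1).

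For (2), note that $\log T_\gamma=[\xi_{v_1v_\ell},\dots,\xi_{v_{\ell-1}v_\ell}]$. In $[X_{v_1},\dots,X_{v_{\ell-1}}]$, the word $X_{v_1}\cdots X_{v_{\ell-1}}$ has coefficient $1$ and its reverse has coefficient $(-1)^{\ell-2}$.

For (3), use (H3) to write $y=gx_{ij}^{\pm1}g^{-1}$ with $g\in K_j$. If $G$ is the Magnus expansion of $g$, then $\log y$ maps to $\pm GX_iG^{-1}$. The words of $G$ not involving $X_i$ give paths from $j$ to $i$, and those of $G^{-1}$ give paths from $i$ to $j$. The product of two such paths vanishes in $\OO$ exactly when the words share a letter. Since $G$ and $G^{-1}$ have integer coefficients and constant term $1$, this gives the factorization.
\end{proof}

The next lemma turns products of conjugates into sums. It rests on the elementary observation behind the first Kashiwara-Vergne equation \cite{KV}.

\begin{lemma}\label{lem: additive}
For every sufficiently large prime $p$, each $\kappa(\log T)$ with $T\in\HH(n)$ is $p$-integral, and its reduction $\kappa_p(T)\in\OO\otimes\F_p$ has the following properties.
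\begin{enumerate}
\item $\kappa_p(T)$ depends only on the class of $T$ modulo the subgroup generated by $p$'th powers.
\item Any $y_1,\dots,y_r\in\HH(n)$ have conjugates $y_1',\dots,y_r'$ with $\kappa_p(y_1\cdots y_r)=\sum_k\kappa_p(y_k')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathfrak l\subseteq\fm$ be the Lie algebra over $\Z_{(p)}$ generated by the $\xi_{ij}$. It is spanned by a finite set of brackets which does not depend on $p$. Take $p>n$ so large that $\kappa$ is $p$-integral on these brackets. The Baker-Campbell-Hausdorff formula is $p$-integral in degrees less than $p$. Hence $\log\HH(n)\subseteq\mathfrak l$, and the formula makes $\mathfrak g=\mathfrak l/p\mathfrak l$ a group of exponent $p$. The map $\log\colon\HH(n)\to\mathfrak g$ is a homomorphism, which proves (1). It is onto, since subgroups and Lie subrings of $\mathfrak g$ coincide.

Let $\eta_k\in\mathfrak g$ be the image of $y_k$, and let $\zeta$ be the image of $y_1\cdots y_r$. Let $\mathfrak y_1\supseteq\mathfrak y_2\supseteq\cdots$ be the lower central series of the subalgebra generated by the $\eta_k$. Suppose that we have conjugates $\eta_k'\equiv\eta_k\pmod{\mathfrak y_2}$ with $\zeta-\sum\eta_k'\in\mathfrak y_q$. For $q=2$ we take $\eta'_k=\eta_k$. Modulo $\mathfrak y_{q+1}$, this difference has the form $\sum_k[u_k,\eta_k]$ with $u_k\in\mathfrak y_{q-1}$. Replacing $\eta_k'$ by its conjugate $e^{\operatorname{ad}u_k}\eta_k'$ puts the difference in $\mathfrak y_{q+1}$. Eventually $\zeta=\sum\eta_k'$. Lifting the conjugating elements to $\HH(n)$ and applying $\kappa$ proves (2).
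\end{proof}

\subsection{The proof of Theorem~\ref{thm: obstruction}}

\begin{proof}[Proof of Theorem~\ref{thm: obstruction}]
There are finitely many weightings $w$ on $[n]$ with $\wt(w)<\omega_n$, and none is solvable. For each one choose a prime $p_w$ and a target $c_w$ over $\F_{p_w}$ with no solution. We may take these primes to be distinct and large enough for Lemma~\ref{lem: additive}. Set $T_w=\prod_\gamma T_\gamma^{c_w(\gamma)}$, using one orientation of each induced cycle of the zero graph and integer lifts of the exponents. Choose integers $N_w$ congruent to $1$ modulo $p_w$ and to $0$ modulo the other chosen primes, and set
$$T=\prod_wT_w^{N_w}\in\Gamma_2.$$

Suppose that $n_h(T)<2\omega_n$, and take a shortest factorization as in Proposition~\ref{prop: word}. Since the linking numbers vanish, it contains equally many conjugates of $x_{ij}$ and of $x_{ij}^{-1}$, say $w(ij)$ of each. Then $\wt(w)<\omega_n$. Write $p=p_w$ and $c=c_w$, and let $Z$ be the zero graph of $w$. By Lemmas~\ref{lem: kappa} and~\ref{lem: additive},
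\begin{equation}\label{eq: sum}
\kappa_p(T_w)=\kappa_p(T)=\sum_{i<j}\ \sum_{k=1}^{2w(ij)}\pm A_{ij}^{(k)}A_{ji}^{(k)},
\end{equation}
with factors of the form given in Lemma~\ref{lem: kappa}(3).

We remove two terms from each nonempty inner sum by a substitution $\sigma$. Set $\sigma(a_{ij})=a_{ij}$ when $ij$ is an edge of $Z$. Otherwise let $\sigma(a_{ij})$ be a combination of paths in $Z$ from $i$ to $j$. Any such choice respects the relations, and so defines an endomorphism of $\OO\otimes\F_p$. We claim that the choice can be made so that
$$\sigma\bigl(A_{ij}^{(1)}\bigr)=\sigma\bigl(A_{ji}^{(2)}\bigr)=0\quad\text{whenever $i<j$ and $w(ij)>0$}.$$
Indeed, there is one equation for each undetermined variable. It has the form $\sigma(a_{ij})=\sigma(B)$, where $B$ is a combination of paths from $i$ to $j$ of length at least two. The right side is a combination of paths in $Z$ from $i$ to $j$. Its part of degree $d$ depends only on the parts of the $\sigma(a_{st})$ of degree less than $d$. So the equations can be solved one degree at a time.

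Apply $\sigma$ to \eqref{eq: sum} and take the coefficient of an oriented induced cycle $\gamma$ of $Z$. On the right, $2h(ij)$ terms remain for each pair $ij$. Each term determines a matrix of rank at most one, whose entry at $(P,Q)$ is the coefficient of $P$ in $\sigma(A_{ij}^{(k)})$ times that of $Q$ in $\sigma(A_{ji}^{(k)})$. Let $M_{ij}$ be the signed sum of these matrices. The coefficient of $\gamma$ is then the right side of \eqref{eq: cycle}.

On the left, $\sigma$ fixes the cycles of $Z$. It sends any other cycle to a combination of cycles with strictly larger vertex sets. So only cycles with vertices in $V(\gamma)$ can contribute. No other induced cycle of $Z$ has all of its vertices in $V(\gamma)$. Hence $\pi_{V(\gamma)}(T_w)$ is the single factor of $T_w$ belonging to $\gamma$. By Lemma~\ref{lem: kappa}, $\kappa_p(T_w)$ therefore contains no cycle on a proper subset of $V(\gamma)$, and it contains $\gamma$ with coefficient $c(\gamma)$. The coefficient on the left is thus $c(\gamma)$.

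We have found a solution for the target $c$, which is a contradiction.
\end{proof}

\section{Solvable weightings have large weight: the proof of Theorem~\ref{thm: main}}\label{sect: large}

From now on $w$ is a solvable weighting on a set $V$ of $n$ vertices. Edges, neighbors, and cycles are those of its zero graph $Z$. For $S\subseteq V$, let $z(S)$ be the number of edges within $S$, and let $h(S)$ be the total excess of the pairs within $S$. Thus
$$\wt(w)=\binom n2-z(V)+h(V).$$
For a vertex $v$, let $d(v)$ be its degree and let $h(v)=\sum_{u\neq v}h(uv)$. The restriction of $w$ to a subset is again solvable, since a target can be extended by zero.

\begin{theorem}\label{thm: graph}
There is a constant $K$ so that every solvable weighting satisfies $z(V)\le h(V)+Kn$.
\end{theorem}

Before proving this, we deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
The upper bound is Theorem~\ref{thm: upper}. Set $D_k=k^2-C_{k+1}$. By Proposition~\ref{prop: glue}, $D_{k+l}\ge D_k+D_l$. By Theorems~\ref{thm: obstruction} and~\ref{thm: graph}, $C_n\ge n(n-1)-2Kn$, so $D_k/k$ is bounded above. Fekete's lemma shows that $D_k/k$ converges to its supremum, which we call $\beta-2$. Hence $C_n=n^2-\beta n+o(n)$, and the upper bound forces $\beta\ge4$. Finally,
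\[C_n\ge(n-1)^2-(\beta-2)(n-1)\ge n^2-\beta n.\qedhere\]
\end{proof}

\subsection{Consequences of the cycle equations}
Part (2) below uses the familiar rank bound for tridiagonal matrices; compare \cite{F}.

\begin{lemma}\label{lem: rules}
A solvable weighting has the following properties.
\begin{enumerate}
\item The vertex set of every cycle contains a heavy pair. In particular, $Z$ has no triangles.
\item Let $i$ and $j$ be nonadjacent, and let $P_1,\dots,P_m$ be internally disjoint paths from $i$ to $j$ whose union is an induced subgraph. If no pair in this subgraph other than $ij$ is heavy, then $m\le2h(ij)+1$.
\item Let $\mathcal F$ be a set of $4$-cycles. For a pair $e$, let $m_{\mathcal F}(e)$ be the number of unoriented paths of length two with ends $e$ which lie in a member of $\mathcal F$. Then $|\mathcal F|\le4\sum_eh(e)m_{\mathcal F}(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
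(1) The vertex set of a cycle contains that of an induced cycle $\gamma$. If there is no heavy pair, then \eqref{eq: cycle} forces $c(\gamma)=0$.

(2) For $s<t$, the target prescribes the entry $M_{ij}(P_s,\overline{P_t})$. Make it $1$ if $t=s+1$ and $0$ otherwise. Rows $1,\dots,m-1$ and columns $2,\dots,m$ then form a triangular matrix of rank $m-1$.

(3) By (1), the members of $\mathcal F$ are induced. Their equations involve a square submatrix of $M_e$ of size $m_{\mathcal F}(e)$. It factors through a space of dimension $2h(e)$, so there are at most $p^{4h(e)m_{\mathcal F}(e)}$ possibilities for it. On the other hand, targets have $p^{|\mathcal F|}$ different restrictions to $\mathcal F$.
\end{proof}

Part (3) already gives the leading term of $C_n$, with explicit constants.

\begin{proposition}
For all $n\ge3$, $C_n\ge n^2-3n^{5/3}-2n$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm: obstruction} it suffices to bound $2\wt(w)$. Let $d$ be the average degree of $Z$. We may assume that $d\ge1$ and $h(V)\le z(V)$, as otherwise $2\wt(w)\ge n^2-2n$. Let $m(e)$ be the number of common neighbors of a pair $e$, and let $\overline m$ be its average. By convexity, $\overline m\ge d(d-1)/(n-1)$. Lemma~\ref{lem: rules}(3), applied to all $4$-cycles, gives
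$$\sum_em(e)(m(e)-1)\le16(n-1)h(V)\le16d\binom n2.$$
So $\overline m(\overline m-1)\le16d$ and $\overline m\le5\sqrt d$. It follows that $d\le1+3n^{2/3}$. Since $2\wt(w)\ge n(n-1)-nd$, we are done.
\end{proof}

To reach a linear error term we need long cycles. We first prove Theorem~\ref{thm: graph} with the wrong coefficient on $h(V)$.

\begin{lemma}\label{lem: tree}
If $n\ge1$, then $z(V)\le n-1+3h(V)$.
\end{lemma}
\begin{proof}
By induction on $n$, it suffices to find a vertex with $d(v)\le3h(v)+1$. Let $W$ be a maximal vertex set which induces a tree and contains no heavy pair. For $u\notin W$, let $d_W(u)$ be its number of neighbors in $W$, and let $h_W(u)=\sum_{v\in W}h(uv)$. We claim that $d_W(u)\le3h_W(u)$.

Let $Y$ be the set of $y\in W$ for which $uy$ is heavy. No vertex of $Y$ is a neighbor of $u$. By Lemma~\ref{lem: rules}(1), each component of $W\setminus Y$ contains at most one neighbor of $u$. If $Y$ is empty, the maximality of $W$ then gives $d_W(u)=0$.

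Otherwise root the tree at a vertex of $Y$, so that every component of $W\setminus Y$ has a parent in $Y$. Suppose that $y$ is the parent of $m_y$ components which contain a neighbor of $u$. These give $m_y$ paths from $y$ to $u$ satisfying the hypotheses of Lemma~\ref{lem: rules}(2). So $m_y\le2h(uy)+1\le3h(uy)$. Summing over $Y$ proves the claim.

It follows that
$$\sum_{v\in W}d(v)=2|W|-2+\sum_{u\notin W}d_W(u)<\sum_{v\in W}(2+3h(v)),$$
and so some $v\in W$ has the required property.
\end{proof}

\subsection{Large degree forces large excess}
We now apply Lemma~\ref{lem: tree} to a random subset in which heavy pairs are much rarer than edges. The subset consists of a sparse random set together with vertices having two neighbors in it. This kind of sampling is used by K\"uhn and Osthus \cite{KO} to find induced subdivisions.

\begin{lemma}\label{lem: superlinear}
There is a constant $k_0$ so that if $Z$ has minimum degree at least $k\ge k_0$, then $h(V)\ge k^{8/7}n$.
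\end{lemma}
\begin{proof}
Suppose that $H=h(V)<k^{8/7}n$, and set $s=\lfloor k^{3/5}\rfloor$. Asymptotic notation refers to $k\to\infty$ and is uniform in $n$ and $w$.

\emph{Counting $4$-cycles.} For each vertex $y$ choose a set $N_y$ of exactly $k$ neighbors. For a pair $e$, let $m(e)$ be the number of $y$ with $e\subseteq N_y$. Let $E$ be the set of pairs with $m(e)\ge32h(e)+2$. Let $\mathcal F$ consist of the cycles $(a\,y\,a'\,y')$ with $\{a,a'\}\in E$ and $a,a'\in N_y\cap N_{y'}$.

Each such cycle arises from at most two members of $E$. Its subpaths of length two have the form $aya'$ or $yay'$. There are $m(e)$ of the first kind with ends $e\in E$, and at most $k$ of the second kind with any given ends. By Lemma~\ref{lem: rules}(3),
$$\frac12\sum_{e\in E}\binom{m(e)}2\le4\sum_{e\in E}h(e)m(e)+4kH.$$
For $e\in E$ we have $\frac12\binom{m(e)}2-4h(e)m(e)\ge m(e)^2/8$. Therefore
\begin{equation}\label{eq: squares}
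\sum_{e\in E}m(e)^2\le32kH.
\end{equation}

\emph{Thinning the neighborhoods.} Independently for each $y$, choose an $s$-element subset $B_y\subseteq N_y$ uniformly at random. Whenever $B_y$ contains a heavy pair $e\notin E$, delete an element of $e$ from $B_y$. Whenever two sets $B_y$ and $B_{y'}$ both contain a pair $e\in E$, delete an element of $e$ from one of them. A heavy pair outside $E$ has $m(e)\le33h(e)$. By \eqref{eq: squares}, the expected number of deletions is thus at most
$$33H(s/k)^2+16kH(s/k)^4=O(k^{-2/35}sn).$$
A pair outside $E$ which is not heavy has $m(e)\le1$. So we may fix sets $B_y\subseteq N_y$ with
$$|B_y|\le s,\qquad |B_y\cap B_{y'}|\le1\ \text{ for }y\ne y',\qquad \sum_y|B_y|\ge(1-o(1))sn.$$

\emph{Sampling.} Set $q=4/s^2$, so that $qH=o(n)$. Put each vertex in a set $A$ independently with probability $q$. Call $y$ \emph{active} if $|B_y\cap A|\ge2$. This has probability at most $s^2q^2/2=2q$, and at least $\binom{|B_y|}2q^2(1-q)^s$. By convexity, the expected number of active vertices is at least $(2-o(1))qn$.

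Discard an active vertex if it lies in $A$, if it forms a heavy pair with a vertex of $A$, or if it forms a heavy pair with another active vertex. The set $B_y$ contains neither $y$ nor any vertex forming a heavy pair with $y$. So the first two rules discard at most $2q^2n+4q^2H$ vertices in expectation. Since $|B_y\cap B_{y'}|\le1$, two given vertices are both active with probability at most $(2q)^2+s^2q^3=8q^2$. So the third rule discards at most $16q^2H$ vertices in expectation. All of these quantities are $o(qn)$. The set $Y$ of remaining active vertices therefore has expected size at least $(2-o(1))qn$.

We have $z(A\cup Y)\ge2|Y|$ and $h(A\cup Y)=h(A)$. Lemma~\ref{lem: tree}, applied to $A\cup Y$, gives $|Y|\le|A|+3h(A)$. Taking expectations,
$$(2-o(1))qn\le qn+3q^2H=(1+o(1))qn.$$
This is impossible for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: graph}]
Let $V_k$ be the largest subset of $V$, possibly empty, in which every vertex has at least $k$ neighbors. Repeatedly delete a vertex of minimum degree from $Z$. A vertex which has degree $j$ when it is deleted lies in $V_1,\dots,V_j$. Hence $z(V)\le\sum_{k\ge1}|V_k|$. For $k\ge k_0$, Lemma~\ref{lem: superlinear} applied to $V_k$ gives $|V_k|\le k^{-8/7}h(V)$. Choose an integer $K\ge k_0$ with $\sum_{k>K}k^{-8/7}\le1$. Then $z(V)\le Kn+h(V)$.
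\end{proof}

\section{Computing $C_n$ for links of at most nine components}\label{sect: small}

In this section we prove Theorem~\ref{thm: small}. Most of the work is in the following statement.

\begin{proposition}\label{prop: six eight}
We have $\omega_4\ge3$, $\omega_6\ge9$, and $\omega_8\ge19$.
\end{proposition}

Summing the weights of the restrictions of $w$ to all sets of $n-1$ vertices gives
\begin{equation}\label{eq: average}
(n-2)\,\omega_n\ge n\,\omega_{n-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: small}]
Lemma~\ref{lem: rules}(1) gives $\omega_3\ge1$. Proposition~\ref{prop: six eight} and \eqref{eq: average} give $\omega_5\ge5$, $\omega_7\ge13$, and $\omega_9\ge25$. So the bounds of Theorems~\ref{thm: upper} and~\ref{thm: obstruction} agree for $3\le n\le9$. By \eqref{eq: average}, $\omega_n/\binom n2$ is nondecreasing, which gives the last claim.
\end{proof}

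We need to exclude two more configurations. Index paths of length two by their middle vertices, so that the equation of a $4$-cycle reads
$$c(i\,u\,j\,v)=M_{ij}(u,v)+M_{uv}(j,i).$$

\begin{lemma}\label{lem: configurations}
Let $\{s,t\}$ be a pair of excess one in a solvable weighting. Neither of the following can occur.
\begin{enumerate}
\item The pair has five common neighbors $v_1,v_2,u,v_3,v_4$, among which only $v_1v_2$ and $v_3v_4$ are heavy.
\item The pair has four common neighbors $v_1,\dots,v_4$ with the following property. Each heavy pair $v_kv_l$ has excess one, and has two further common neighbors $s',t'$ for which $st$ is the only heavy pair in $\{s,t,s',t'\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider the submatrix of $M_{st}$ with rows $v_1,v_2,u$ and columns $u,v_3,v_4$. The target prescribes its entries independently, except for the lower left one. So we can force it to have rank three.

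(2) For each heavy pair $v_kv_l$ with $k<l$, consider the submatrix of $M_{v_kv_l}$ with rows $s',t',t$ and columns $t',t,s$. Prescribe its first two diagonal entries to be $1$ and the entries above the diagonal to be $0$. Its rank is at most two, so $M_{v_kv_l}(t,s)=0$. The five cycles used here have $v_kv_l$ as their only heavy pair. Hence these prescriptions do not conflict with each other, and they leave the values $c(s\,v_k\,t\,v_l)$ free. Now $M_{st}(v_k,v_l)=c(s\,v_k\,t\,v_l)$ for all $k<l$. As in Lemma~\ref{lem: rules}(2), we can force $M_{st}$ to have rank at least three.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: six eight}]
Write $\net(S)=z(S)-h(S)$, and call $d(v)-h(v)$ the \emph{net degree} of $v$. Call a cycle \emph{light} if its vertex set contains no heavy pair. By Lemma~\ref{lem: rules}(1) there are no light cycles and no triangles.

If $n=4$, then $Z$ either has at most three edges or is a $4$-cycle with a heavy diagonal. So $\net(V)\le3$ and $\omega_4\ge3$.

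We treat $n=6$ first and then $n=8$. By \eqref{eq: average} and the preceding case, we need only rule out $\net(V)=3n/2-2$. We also know that sets of $n-1$ vertices have $\net\le3n/2-4$, and that sets of $n-2$ vertices have $\net\le3n/2-6$. So every net degree is at least two, and the set $D$ of vertices of net degree two spans no edge. The net degrees sum to $3n-4$, so $|D|\ge4$.

Let $U=V\setminus D$. Each $v\in D$ has $2+h(v)$ neighbors, all in $U$. Thus $2\le|U|\le n-4$, and
\begin{equation}\label{eq: U}
z(U)-h(U)=\tfrac32n-2-2|D|-h(D).
\end{equation}
If $|U|=2$, then $Z=K_{2,n-2}$ and $h(v)=0$ for all $v\in D$. By \eqref{eq: U}, $h(U)=n/2-2$, contrary to Lemma~\ref{lem: rules}(2). This settles $n=6$. From now on $n=8$, and Lemma~\ref{lem: tree} gives $h(V)\ge2$.

\emph{Case 1: $|U|=3$.} Here $h(U)=z(U)+h(D)$. A vertex $v\in D$ with $h(v)>0$ is adjacent to all of $U$, has $h(v)=1$, and forms its heavy pair within $D$. If $h(D)=0$, then $z(U)=h(V)\ge2$, so $U$ induces a path. Its middle vertex has no neighbor in $D$, and so has net degree two, a contradiction.

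So $h(D)\in\{1,2\}$, $z(U)=0$, and $h(U)=h(D)$. Some pair in $U$ is not heavy. Any such pair has at most two common neighbors, since these must be pairwise heavy. Hence $h(D)=1$, and the three vertices of $D$ of degree two are all joined to the unique heavy pair in $U$. Together with one more vertex of $D$, they contradict Lemma~\ref{lem: rules}(2).

In the remaining cases $U=\{u_1,\dots,u_4\}$, every $u_i$ has net degree three, and \eqref{eq: U} reads $z(U)-h(U)=2-h(D)$.

\emph{Case 2: $h(D)=0$.} Then $z(U)\ge2$. Suppose that some $v\in D$ forms a heavy pair with, say, $u_4$. Then $v$ is adjacent to $u_1,u_2,u_3$, so we may assume that $u_1u_4$ and $u_2u_4$ are edges. Any neighbor of $u_4$ in $D$ is also adjacent to $u_3$. Since $d(u_4)\ge4$, there is such a neighbor. So $u_3u_4$ is not an edge, $h(U)=0$, and there are at least two such neighbors. These give a light $4$-cycle.

Thus $h(U)=h(V)\ge2$, so $U$ induces a $4$-cycle and $h(U)=2$. Each vertex of $D$ is joined to the ends of one diagonal. The net degrees show that a diagonal $e$ receives $h(e)+1$ such vertices. To avoid a light $4$-cycle, both diagonals must be heavy. So each has excess one and receives two vertices, contrary to Lemma~\ref{lem: configurations}(2).

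\emph{Case 3: $h(D)>0$ and $z(U)>0$.} No vertex of $D$ is adjacent to all of $U$, so $h(v)\le1$ on $D$ and $h(D)\le2$. Let $v_1$ belong to a heavy pair in $D$, and let its neighbors be $u_1,u_2,u_3$. We may take the edges within $U$ to be $u_1u_4,\dots,u_ju_4$, where $1\le j\le3$. The $4$-cycles through $v_1$ and $u_4$ show that $u_1,\dots,u_j$ are pairwise heavy.
\begin{itemize}
\item If $j=3$, then $h(U)=3$ and $h(D)=2$. Every vertex of $D$ is adjacent to $u_1,u_2,u_3$, and the pair $u_1u_2$ contradicts Lemma~\ref{lem: configurations}(1).
\item If $j=2$, then $u_4$ has a neighbor $v\in D$, whose neighbors must be exactly $u_3$ and $u_4$. So $h(v)=0$ and $h(D)=h(U)=1$. The cycle $(v_1\,u_1\,u_4\,v\,u_3)$ is light.
\item If $j=1$, then $u_1$ and $u_4$ have no common neighbor, so each has exactly two neighbors in $D$ and $h(u_1)=h(u_4)=0$. A vertex of $D$ of degree three is adjacent to $u_2$ and $u_3$, so no heavy pair joins $D$ to $U$. Hence $h(V)=2h(D)-1$, which forces $h(D)=2$. All of $D$ is then adjacent to $u_2$. Choose a neighbor $v\in D$ of $u_4$ with $v_1v$ not heavy. The cycle $(v_1\,u_1\,u_4\,v\,u_2)$ is light.
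\end{itemize}

\emph{Case 4: $z(U)=0$.} Here $h(D)=2+h(U)$. A vertex $u\in U$ with $h(u)>0$ is adjacent to all of $D$ and has $h(u)=1$. So no heavy pair joins $D$ to $U$, and $h(U)\le2$.
\begin{itemize}
\item If $h(U)=2$, then $Z=K_{4,4}$, and each side contains a pair which is not heavy. These span a light $4$-cycle.
\item If $h(U)=1$, let $u_1u_2$ be heavy. The $4$-cycles through $u_1$ show that the three neighbors of $u_3$ are pairwise heavy, and likewise for $u_4$. Since $h(D)=3$, these triples coincide. The pair $u_1u_2$ contradicts Lemma~\ref{lem: configurations}(2).
\item If $h(U)=0$, then $h(D)=2$. So $D$ contains a pair $vv'$ which is not heavy and has $h(v)+h(v')\ge2$. These vertices have at least $d(v)+d(v')-4\ge2$ common neighbors, which gives a light $4$-cycle.
\end{itemize}
Every case is impossible, so $\omega_8\ge19$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDMOV} A.~Bosman, C.~W.~Davis, T.~Martin, C.~Otto, and K.~Vance, \emph{How many crossing changes or Delta-moves does it take to get to a homotopy trivial link?}, arXiv:2412.18075.

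\bibitem{BDMV} A.~Bosman, C.~W.~Davis, T.~Martin, and K.~Vance, \emph{Gordian distance and clasper surgery for links}, arXiv:2605.03062.

\bibitem{D} J.~Darn\'e, \emph{Milnor invariants of braids and welded braids up to homotopy}, arXiv:1904.10677.

\bibitem{DOP} C.~W.~Davis, P.~Orson, and J.~Park, \emph{The relative Whitney trick and its applications}, Selecta Math. (N.S.) \textbf{28} (2022); arXiv:2104.06449.

\bibitem{F} M.~Fiedler, \emph{A characterization of tridiagonal matrices}, Linear Algebra Appl. \textbf{2} (1969), 191--197.

\bibitem{HL} N.~Habegger and X.-S.~Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc. \textbf{3} (1990), 389--419.

\bibitem{Hab} K.~Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000), 1--83.

\bibitem{KV} M.~Kashiwara and M.~Vergne, \emph{The Campbell-Hausdorff formula and invariant hyperfunctions}, Invent. Math. \textbf{47} (1978), 249--272.

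\bibitem{Kh} E.~I.~Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, London Math. Soc. Lecture Note Ser. 246, Cambridge University Press, 1998.

\bibitem{KO} D.~K\"uhn and D.~Osthus, \emph{Induced subdivisions in $K_{s,s}$-free graphs of large average degree}, Combinatorica \textbf{24} (2004), 287--304.

\bibitem{M} J.~Milnor, \emph{Link groups}, Ann. of Math. (2) \textbf{59} (1954), 177--195.

\end{thebibliography}

\end{document}
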